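\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spd}{\mathrm{Spd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\bs}{\blacksquare}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qlbar}{\overline{\mathbb{Q}}_\ell}
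\newcommand{\Flbar}{\overline{\mathbb{F}}_\ell}
\newcommand{\g}{\hat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{Deforming Hecke eigensheaves in Fargues' program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any reductive group over a non-archimedean local field $E$. We prove a commutation relation between Hecke operators on $\Bun_G$ and the Chern class of the determinant line bundle, and use it to turn Galois cohomology classes into extensions of sheaves. The graded Lie algebra $H^*(W_E,\mathrm{ad}\,\varphi)$ embeds into the Ext algebra of every non-zero Hecke eigensheaf with eigenvalue $\varphi$, and over $\Qlbar$ so does its enveloping algebra. Every perverse $\Qlbar$-eigensheaf deforms along every formal arc of $L$-parameters. Modulo $\ell$, an irreducible representation of $G(E)$ has finite projective dimension as soon as the dual obstruction space of its Fargues--Scholze parameter consists of nilpotent elements. The modular statements exclude finitely many $\ell$. No form of the classical local Langlands correspondence is used.
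\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a non-archimedean local field of residue characteristic $p$, with Weil group $W_E$, and let $G$ be a connected reductive group over $E$. Take $L=\Qlbar$ or $L=\Flbar$, where $\ell\neq p$. According to Fargues \cite{Far}, an $L$-parameter $\varphi\colon W_E\to{}^LG(L)$ should be the eigenvalue of a Hecke eigensheaf on the stack $\Bun_G$ of $G$-bundles on the Fargues--Fontaine curve. Ansch\"utz and Le Bras \cite{AL} constructed this sheaf for $G=\GL_n$ and $\varphi$ irreducible. Their proof combines averaging functors, the spectral action of Fargues--Scholze \cite{FS} and the classical local Langlands correspondence.

The categorical conjecture \cite[Conjecture I.10.2]{FS} matches the eigensheaf with a skyscraper sheaf on the stack of $L$-parameters. The tangent complex of that stack at $\varphi$ is $R\Gamma(W_E,\g_\varphi)[1]$, where $\g_\varphi$ is the Lie algebra of $\hat G$ with the adjoint action. So the conjecture predicts that Galois cohomology governs the deformations of sheaves on $\Bun_G$. The spectral action explains one direction of this prediction: when a sheaf moves, its parameter moves with it. It cannot explain the other direction, because a module category over a stack may well be supported at a single point. In this paper we construct the other direction, for every group and every parameter.

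Our first main result concerns extensions. It assumes that $L$ is \emph{admissible} for $G$ (Definition \ref{def:adm}). This is automatic if $L=\Qlbar$ or $G=\GL_n$, and in general it excludes finitely many $\ell$.

\begin{theorem}[{cf.\ Section \ref{sec:ext}}]\label{thm:ext}
Let $\cF\in D_\lis(\Bun_G,L)$ be a non-zero Hecke eigensheaf with eigenvalue $\varphi$. There is an injective homomorphism of graded Lie algebras
\[
x\colon H^*(W_E,\g_\varphi)\longrightarrow \Ext^*(\cF,\cF).
\]
If $L=\Qlbar$, it extends to an embedding of the universal enveloping algebra. If $L=\Flbar$, the Poincar\'e--Birkhoff--Witt monomials with all exponents less than $\ell$ have linearly independent images.
\end{theorem}

The parameter $\varphi$ need not be semisimple, and it may be a singular point of the stack. In characteristic zero the enveloping algebra is the part of the Ext algebra of the skyscraper sheaf that is generated by infinitesimal symmetries, deformations and obstructions. Our second result integrates the classes of degree one.

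\begin{theorem}[{cf.\ Section \ref{sec:def}}]\label{thm:def}
Let $L=\Qlbar$ and let $\cF$ be a Hecke eigensheaf with eigenvalue $\varphi$. Assume that each stalk of $\cF$ is bounded above and that $\Ext^{<0}(\cF,\cF)=0$; both hold if $\cF$ is perverse. Let $(\varphi_n)_{n\geq0}$ be a compatible system of $L$-parameters over the rings $L[t]/t^{n+1}$, with $\varphi_0=\varphi$. Then there is a compatible system $(\cF_n)_{n\geq 0}$ of Hecke eigensheaves over these rings, with eigenvalues $\varphi_n$ and with $\cF_0=\cF$.
\end{theorem}

For instance, the arc may switch on a monodromy operator.

The classes of degree two have a meaning in modular representation theory. The space
\[
\Sing_\varphi:=H^0(W_E,\g_\varphi\otimes\chi)\subseteq\g,
\]
with $\chi$ the cyclotomic character, is dual to the obstruction space $H^2(W_E,\g_\varphi)$. An invariant polynomial $P$ of degree $d$ on $\g$ defines a characteristic class $\zeta_P\in H^{2d}(\Bun_G,L)$, see Section \ref{sec:char}. Write $h$ for the Coxeter number of $G$, and $Q$ for the finite group through which $W_E$ acts on $\hat G$.

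\begin{theorem}[{cf.\ Section \ref{sec:mod}}]\label{thm:mod}
Let $L=\Flbar$, with $\ell\geq 2h-1$ and $\ell\nmid 2|Q|$. Let $P$ be a homogeneous invariant polynomial on $\g$ of degree $0<d<\ell$.
\begin{enumerate}
\item Let $\cF$ be a non-zero Hecke eigensheaf with eigenvalue $\varphi$. Then $\zeta_P$ acts by zero on $\cF$ if and only if $P$ vanishes on $\Sing_\varphi$.
\item Let $\pi$ be an irreducible smooth representation of $G(E)$, with Fargues--Scholze parameter $\varphi_\pi$. If $P$ vanishes on $\Sing_{\varphi_\pi}$, then $\zeta_P$ acts by zero on $\pi$.
\item Suppose that $\Sing_{\varphi_\pi}$ consists of nilpotent elements, e.g.\ that $H^2(W_E,\g_{\varphi_\pi})=0$. Then $\pi$ is projective over every compact open subgroup, and it has finite projective dimension over $G(E)$.
\end{enumerate}
\end{theorem}

The prime $\ell$ need not be banal here. In the integral form of their conjecture, Fargues and Scholze match compact sheaves with coherent complexes of nilpotent singular support. Part (3) confirms a consequence of this matching for all groups.

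All three theorems come from one identity. The determinant line bundle on the affine Grassmannian gives a natural transformation $c\colon T_V\to T_V\otimes\chi[2]$ of a Hecke operator. It commutes with a second Hecke operator $T_U$ as long as the two legs are distinct. We compute the defect along the diagonal of $\Div^1\times\Div^1$, and find that it is the class of the diagonal times the Casimir element (Theorem \ref{thm:comm}). The class of the diagonal is the kernel of local Tate duality. Hence, on an eigensheaf, the K\"unneth components of $c$ are dual to a basis of Galois cohomology. The identity says that Hecke operators recover each Galois class from the corresponding extension.

We do not prove the categorical conjecture, and we do not prove that eigensheaves exist. Theorem \ref{thm:ext} is a lower bound for the Ext algebra. Our method does not remove the bounds on exponents and degrees in characteristic $\ell$.

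\subsection{Relation to earlier work}
The categorical conjecture has been proved for $\GL_n$ at parameters of Langlands--Shahidi type by Zou \cite{Zou}. Hansen and Mann \cite{HM} prove it for $\GL_n$ over $\Qlbar$ under a hypothesis on Eisenstein series; see also \cite{Cas}. These works start from a classical local Langlands correspondence, and where they apply they give finer information than we do.

Several of our ideas have well-known sources.
\begin{itemize}
\item The action of the determinant class on the Satake category goes back to Ginzburg \cite{Gin} and Yun--Zhu \cite{YZ}. The resulting operator of degree two belongs to the derived Satake category of Bezrukavnikov--Finkelberg \cite{BF}. Its link with singular support is due to Arinkin--Gaitsgory \cite{AG}.
\item That derived Satake should act like differential operators on the stack of local systems is an idea of Beraldo \cite{Ber}. On an algebraic curve, commutation relations of the same shape as ours are used by Liu--Wang \cite{LW} and Wang \cite{Wan} to study derivatives of $L$-functions.
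\item Dat \cite{Dat} studied the Lefschetz operator on the Lubin--Tate tower, which is a case of $c$.
\item Theorem \ref{thm:def} uses the $T^1$-lifting argument of Ran and Kawamata \cite{Kaw}.
\item For inner forms of $\GL_n$, the hypothesis of Theorem \ref{thm:mod}(3) is the Galois counterpart of the banal representations of M\'inguez--S\'echerre \cite{MS}. Smith theory gives a different link between $\ell$-torsion in $G(E)$ and parameters, cf.\ \cite{Fen,CF}.
\end{itemize}

\section{Notation}\label{sec:not}

The following data are fixed throughout.
\begin{itemize}
\item $E$ is a non-archimedean local field with residue field $\mathbb{F}_q$, and $C$ is a completed algebraic closure of $E$, with residue field $k$.
\item $L$ is $\Qlbar$ or $\Flbar$, $O=\Z_\ell[\sqrt q]$, and $\Lambda=O/\ell^m$ for a varying $m\geq1$.
\item $G$ is a connected reductive group over $E$, and $T$ is a maximal torus, defined over a splitting field.
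\item $h$ is the largest Coxeter number of a simple factor of $G_C$, with $h=1$ for a torus.
\item $\hat G$ is the dual group over $O$, with Lie algebra $\g$, and ${}^LG=\hat G\rtimes Q$.
\item An \emph{integral} representation of ${}^LG$ is one on a finite free $O$-module.
\item $U_\varphi$ is the representation of $W_E$ obtained from a representation $U$ of ${}^LG$ and a parameter $\varphi$.
\end{itemize}

A representation $\rho$ of $G$ over $E$ has a trace form $\kappa=\sum\beta\otimes\beta$, the sum being over the weights of $\rho$. We view $\kappa$ as a bilinear form on $X_*(T)$, as a map $X_*(T)\to X^*(T)$, and as an element of $\hat{\mathfrak t}\otimes\hat{\mathfrak t}$. It is the Cartan component of the ${}^LG$-invariant tensor
\[
\Omega=\kappa+\sum_{a}\frac{\kappa(a,a)}{2}\,e_a\otimes e_{-a}\in\g\otimes\g .
\]
Here $a$ runs over the roots of $\hat G$, and the $e_a$ form a Chevalley basis.

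\begin{definition}\label{def:adm}
We call $L$ \emph{admissible} for $G$ if there exist
\begin{enumerate}
\item a representation $\rho$ for which $\Omega$ is non-degenerate over $L$, and
\item an integral representation $V$ for which $\g_L\to\End(V_L)$ has an ${}^LG$-equivariant retraction $r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adm}
The field $L$ is admissible if $L=\Qlbar$, or $G=\GL_n$, or $\ell>h$ and $\ell\nmid2|Q|$.
\end{lemma}

\begin{proof}
A retraction exists whenever the trace form of $V$ is non-degenerate on $\g_L$. In characteristic zero take $\rho$ and $V$ faithful. For $\GL_n$ take the standard representations.

In the last case $\g_L$ is the sum of its centre and its derived algebra. The adjoint representations handle the derived algebra, since the primes dividing the discriminant of a Killing form are at most $h$.

For the centre, let $M$ be the character lattice of $G_C$ or of $\hat G$. An invariant positive definite form on $M$ induces perfect symmetric forms on the graded pieces of its Jordan filtration of $M/\ell$. As $M/\ell$ is a semisimple $Q$-module, there is a non-degenerate invariant symmetric tensor in $(M/\ell)^{\otimes2}$. Since $\ell\nmid 2|Q|$, this tensor is a sum of tensors $\sum_{g\in Q}g\beta\otimes g\beta$. Each of these is the trace form of a representation induced from a character.
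\end{proof}

From now on $L$ is admissible, and $\rho$, $V$, $r$ are fixed.

\section{Hecke operators on $\Bun_G$: recollection}

\subsection{Hecke operators and eigensheaves}
Put $X=\Div^1$, a proper and cohomologically smooth $v$-sheaf over $k$. Local systems on $X^n$ are continuous representations of $W_E^n$, with the same cohomology \cite[Section IV.7]{FS}.

Let $\Hck^I\to X^I$ be the local Hecke stack. Geometric Satake attaches to a representation $U$ of $({}^LG)^I$ a perverse sheaf $\cS_U$ on $\Hck^I$, universally locally acyclic (ULA) over $X^I$ \cite[Chapter VI]{FS}. The Hecke operator
\[
T_U\colon D_\lis(\Bun_G,L)\to D_\bs(\Bun_G\times X^I,L)
\]
is defined by pullback, tensor product with the solid sheaf $\mathbb{D}(\cS_U)^\vee$, and relative homology $(-)_\natural$ \cite[Section IX.2]{FS}. The same formula makes sense over any base, and is linear over sheaves on the base. Convolution of kernels gives composition of functors.

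As in \cite{AL}, a \emph{Hecke eigensheaf} with eigenvalue $\varphi$ is an object $\cF\in D_\lis(\Bun_G,L)$ with isomorphisms
\[
T_U(\cF)\cong\cF\boxtimes U_\varphi,\qquad U\in\Rep_L(({}^LG)^I).
\]
They are required to be natural in $I$ and $U$, compatible with exterior tensor products, and tautological on representations of $Q^I$. These conditions are imposed in the homotopy category. The same definition applies over an $L$-algebra.

For any $\cF$ and any local system $M$ on $X^n$, adjunction and the projection formula give
\begin{equation}\label{eq:kun}
\Ext^*_{\Bun_G\times X^n}(\cF\boxtimes L,\cF\boxtimes M)=\Ext^*(\cF,\cF)\otimes H^*(W_E^n,M).
\end{equation}
Indeed, the homology of $X^n$ with coefficients in $M^\vee$ is the perfect complex dual to $R\Gamma(W_E^n,M)$.

\subsection{The class of the diagonal}\label{sec:diag}
The dualizing complex of $X$ is $\chi[2]$. The local system $\chi$ is also the Tate module of the roots of unity on the universal divisor $D$. So a line bundle on $D$ has a Chern class in $H^2(-,\chi)$.

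Let $\Delta\colon X\to X^2$ be the diagonal, and let $\chi_1$ be the pullback of $\chi$ from the first factor. We have maps
\begin{equation}\label{eq:gysin}
\Lambda\to\Delta_*\Lambda\to\chi_1[2],\qquad\qquad O\to\Delta_\natural\chi[2]\to\chi_1[2].
\end{equation}
The first pair, in \'etale sheaves, consists of restriction and the Gysin map. The second pair, in solid sheaves, consists of the Poincar\'e duality map \cite[Proposition VII.3.5]{FS} and the counit.

Let $\mathcal A,\mathcal A'$ be sheaves on a stack over $X^2$, and let $\theta$ be a map between their restrictions to $\Delta$. Tensor with \eqref{eq:gysin} and insert $\theta$ in the middle. This defines
\[
[\theta]\colon\mathcal A\to\mathcal A'\otimes\chi_1[2],
\]
with a canonical null-homotopy away from $\Delta$.

In particular, for local systems $M,M'$ on $X$, an invariant tensor $\theta\in M\otimes M'$ gives a class
\[
[\theta]\in H^*(W_E,M\otimes\chi)\otimes H^*(W_E,M')
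\]
of degree two. If $\theta$ is non-degenerate, this class is the copairing of Poincar\'e duality. That is, pairing it with a class $\eta\in H^*(W_E,M')$ on the first factor and integrating returns $\eta$.

\begin{lemma}\label{lem:unit}
Let $D_1,D_2$ be the universal divisors over $X^2$. The line bundle $\cO(D_2)|_{D_1}$ is trivialized away from $\Delta$. Its Chern class with supports generates $H^2_\Delta(X^2,\chi_1)\cong\Z_\ell$.
\end{lemma}

\begin{proof}
Fix the second leg at a $C$-point. The \'etale site of $X\times\Spd\,C$ is that of the Fargues--Fontaine curve over $C^\flat$, and after forgetting supports the class becomes $c_1(\cO(1))$. The Picard group of the curve is $\Z\cdot\cO(1)$. By the Kummer sequence, the class is therefore non-zero modulo $\ell$.
\end{proof}

\section{The determinant class and Hecke operators}

\subsection{The determinant class}
Let $\cH\subseteq\Hck^{\{1\}}$ be a finite union of closed Schubert varieties containing the support of $\cS_V$. Let $E'/E$ be a finite Galois extension splitting $G$, put $X'=\Div^1_{E'}$, and choose a Borel subgroup $B\supseteq T$ of $G_{E'}$.

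For $\lambda\in X_*(T)$, let $\cH_B^\lambda\to X'$ be the stack of modifications $\cE_0\dashrightarrow\cE_1$ of $B$-bundles on the completion along $D$ which lie over $\cH$ and have type $\lambda$ on the associated $T$-bundles.

\begin{lemma}\label{lem:det}
There is a class $c\in H^2(\cH,\chi)$, with $\Z_\ell$-coefficients, whose pullback to each $\cH^\lambda_B$ has the form
\[
c_1\big(\kappa(\lambda)_*\cE_0|_D\big)+a_\lambda,\qquad a_\lambda\in H^2(X',\chi).
\]
\end{lemma}

\begin{proof}
A regular cocharacter contracts the intersection of a semi-infinite orbit with a closed Schubert variety onto its $T$-fixed point \cite[Section VI.3]{FS}. Hence $\cH_B^\lambda$, if it is non-empty, has the same cohomology as its retract $[X'/L^+T]$. It suffices to check the formula there. Pulling back along $\rho$, we may assume that $G=\GL_N$ and that $\rho$ is the standard representation.

The constant sheaf on $\cH$ is ULA, and so is its extension over $\Spd\,\cO_C$. By \cite[Corollary VI.6.7]{FS}, the geometric fibre $\cH_C$ has the same cohomology as its Witt vector analogue over $k$, compatibly with restriction to the $T$-fixed points. The latter stack carries the determinant line bundle \cite{BS}, on whose fibre at $\lambda$ the torus acts through $\kappa(\lambda)$. This gives a class $\bar c\in H^2(\cH_C,\chi)$.

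The Schubert varieties over $k$ are paved by perfect affine spaces, each with one $T$-fixed point. So $H^1(\cH_C)=0$, and restriction to the fixed points embeds $H^2(\cH_C,\chi)$ into $\prod_\lambda X^*(T)\otimes\Z_\ell$. The group $W_E$ acts trivially on the target, so $\bar c$ is invariant. As $W_E$ has cohomological dimension two, $\bar c$ lifts to a class $c$ on $\cH$.

On $[X/L^+T]$ the difference between $c$ and the stated Chern class is geometrically trivial. It comes from $X$, because $H^1(BT_C)=0$.
\end{proof}

\subsection{The commutation relation}
Let $U$ be an integral representation of ${}^LG$. On $\Hck^{\{1,2\}}$, with coefficients in $\Lambda$, fusion gives
\[
\cS:=\cS_{V\boxtimes U}=\cS_{V\boxtimes1}\star\cS_{1\boxtimes U}=\cS_{1\boxtimes U}\star\cS_{V\boxtimes1}.
\]
Cup product with $c$ on the factor $\cS_{V\boxtimes1}$ gives two maps
\[
c\star1,\ 1\star c\colon\cS\to\cS\otimes\chi_1[2].
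\]
Away from $\Delta$ the Hecke stack is a product, and both maps are $c\boxtimes1$. So their difference has a canonical null-homotopy there. Over $\Delta$ the sheaf $\cS$ is $\cS_{V\otimes U}$, on which $\Omega$ acts.

\begin{proposition}\label{prop:comm}
There is a unit $u\in\Z_\ell^\times$, independent of $U$ and $m$, such that
\[
c\star1-1\star c=u\,[\Omega].
\]
This identification respects the null-homotopies away from $\Delta$, and is compatible with change of $m$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to an endomorphism of $V\otimes U$.}
Let $i$ be the inclusion of the fibre over $\Delta$. A map $\cS\to\cS\otimes\chi_1[2]$ with a null-homotopy away from $\Delta$ is the same as a map $i^*\cS\to i^!\cS\otimes\chi[2]$. Since $\cS$ is ULA, the Gysin map identifies the target with $i^*\cS$ \cite[Proposition IV.2.19]{FS}. By perversity the space of such maps is discrete.

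Thus $c\star1-1\star c=[\theta]$ for a unique endomorphism $\theta$ of $\cS_{V\otimes U}$, compatibly in $m$. In the limit we get $\theta\in\End_{\hat G}(V\otimes U)$ over $O$. We must show that $\theta=u\Omega$.

The formation of $\theta$ is \'etale local on $X^2$. We may work over the open subset $Y\subseteq X'\times X'$ obtained by removing the non-diagonal components of the preimage of $\Delta$. Over $Y$ the Hecke stack is that of the split group $G_{E'}$.

\emph{Step 2: the diagonal blocks.}
We claim that the block of $\theta$ from $V_\lambda\otimes U_\mu$ to itself is the scalar $u\,\kappa(\lambda,\mu)$.

Trivialize the initial bundle $\cE_0$. For $\nu\in X_*(T)$ let $\CT_\nu$ denote compactly supported cohomology over $Y$ of the semi-infinite orbit of total degree $\nu$, with the usual shift. This functor is linear over sheaves on $Y$, and on Satake sheaves it is the $\nu$-th weight functor. In particular it carries $[\theta]$ to $[\theta|_{(V\otimes U)_\nu}]$.

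Away from $\Delta$ the orbit is the disjoint union of the products of the orbits of degrees $\lambda$ and $\mu$, for $\lambda+\mu=\nu$. This gives a decomposition
\[
\CT_\nu(\cS)=\bigoplus_{\lambda+\mu=\nu}V_\lambda\otimes U_\mu .
\]
It extends uniquely to $Y$, since restriction of local systems to the complement of $\Delta$ is fully faithful \cite[Section VI.9]{FS}.

Compute $\CT_\nu(\cS)$ on the space of chains $\cE_0\dashrightarrow\cE_1\dashrightarrow\cE_2$ whose first step is at $D_1$. Stratify this space by the semi-infinite orbit containing $\cE_1$. On a stratum both steps are modifications of $B$-bundles, of types $\lambda$ and $\mu$. We obtain a filtration of $\CT_\nu(\cS)$ by local systems, which is split by the decomposition above.

The map $c\star1$ is a cup product on the space of chains, so it is filtered. Its diagonal block is therefore the cup product on the stratum. By Lemma \ref{lem:det}, this is multiplication by $a_\lambda$.

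The same argument applies to $1\star c$ and the chains $\cE_0\dashrightarrow\cE_1'\dashrightarrow\cE_2$ whose first step is at $D_2$. The modification at $D_1$ now starts from $\cE_1'$, whose $T$-bundle is $\mu_*\cO(\pm D_2)$. So the diagonal block is multiplication by
\[
a_\lambda\pm\kappa(\lambda,\mu)\,c_1\big(\cO(D_2)|_{D_1}\big).
\]

It remains to follow the null-homotopy. Fix once a homotopy on $\cH_B^\lambda$ realizing Lemma \ref{lem:det}, and use it in both computations. Away from $\Delta$ the two strata coincide, and so do their maps to $\cH^\lambda_B$. The canonical null-homotopy of the difference is then the one given by the trivialization of $\cO(D_2)|_{D_1}$. The claim follows from Lemma \ref{lem:unit}.

\emph{Step 3: the diagonal blocks determine $\theta$.}
The element $u\Omega$ has the same diagonal blocks as $\theta$. Over $Y$, the construction of $\theta$ respects the decomposition of $\cS_V$ and $\cS_U$ by connected components. We may therefore assume that the centre of $\hat G$ acts on each of $V$ and $U$ by a character. We may also extend scalars to $\Qlbar$.

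Taking diagonal blocks is the projection
\[
(\End V\otimes\End U)^{\hat G}\to(\End V)^{\hat T}\otimes(\End U)^{\hat T}.
\]
Decompose $\End V$ and $\End U$ into irreducible representations. The source has a basis indexed by pairs of mutually dual summands $N,N^\vee$. The basis vector $\mathrm{id}_N$ maps to the identity of $N^{\hat T}$. The centre acts trivially on $N$, so $N^{\hat T}\neq0$. Hence the projection is injective.
\end{proof}

Cup product with $c$ defines a natural transformation
\[
c_\cF\colon T_V(\cF)\to T_V(\cF)\otimes\chi[2].
\]

\begin{theorem}\label{thm:comm}
After multiplying $c$ by a unit in $\Z_\ell$, the following holds. For every integral representation $U$ and every sheaf $\cF$ with coefficients in an $O$-algebra,
\[
T_U(c_\cF)-c_{T_U(\cF)}=[\Omega]\colon\ T_{V\boxtimes U}(\cF)\to T_{V\boxtimes U}(\cF)\otimes\chi_1[2],
\]
compatibly with the canonical null-homotopies away from $\Delta$.
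\end{theorem}

\begin{proof}
Apply the monoidal functor $\mathbb{D}(-)^\vee$ to Proposition \ref{prop:comm}. Verdier duality exchanges restriction and the Gysin map, so it preserves the form $[\theta]$.

Solid duality is fully faithful on overconvergent sheaves and exchanges $\Delta_*$ with $\Delta_\natural$ \cite[Section VII.4]{FS}. It carries the first pair in \eqref{eq:gysin} to a twist of the second pair modulo $\ell^m$, up to a unit.

These identifications are compatible in $m$, and the solid kernels are $\ell$-adically complete. So the identity holds for the kernels over $O$. It passes to the Hecke functors, since these are linear over $D_\bs(X^2,O)$.
\end{proof}

We normalize $c$ in this way. Composing coevaluation for $V$, the transformation $c$ and the retraction $r$, we obtain
\begin{equation}\label{eq:xi}
\xi_\cF\colon\cF\boxtimes L\to T_{\g}(\cF)\otimes\chi[2].
\end{equation}
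In the language of \cite{AL}, this is a map of degree two from the identity functor to the averaging functor $R\Gamma(W_E,\chi\otimes T_{\g}(-))$.

\begin{example}
For $G=\mathbb{G}_m$, the class $c$ is, up to a unit and a class from $X$, the Chern class of the universal line bundle. Its K\"unneth components on $\Bun_G\times X$ are the degree, the reciprocity map $H^1(W_E,L)\cong H^1(E^\times,L)$ and the Chern class of $E^\times\subset C^\times$. The theorem says that a modification changes this Chern class by the class of the diagonal.
\end{example}

\section{Application to extensions of Hecke eigensheaves}\label{sec:ext}

Let $\cF\neq0$ be a Hecke eigensheaf with eigenvalue $\varphi$. Put
\[
\bE=\Ext^*(\cF,\cF),\qquad\h=H^*(W_E,\g_\varphi),\qquad\h'=H^*(W_E,\g_\varphi\otimes\chi).
\]
Thus $\h$ is a graded Lie algebra and $\h'$ is a graded $\h$-module. By \eqref{eq:kun}, a Hecke operator $T_U$ with $n$ legs induces a homomorphism of graded rings
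\[
\tau_U\colon\bE\to\bE\otimes H^*(W_E^n,\End\,U_\varphi).
\]
For an exterior tensor product, $\tau_U$ is the iterate of the maps attached to the factors.

Choose a homogeneous basis $(b_j)$ of $\h$. Since $\Omega$ is non-degenerate, Section \ref{sec:diag} gives
\[
[\Omega]=\sum_jb_j'\otimes b_j\in\h'\otimes\h
\]
for a basis $(b'_j)$ of $\h'$. By \eqref{eq:kun} we can write
\begin{equation}\label{eq:x}
\xi_\cF=\sum_jb_j'\otimes x(b_j)\in\h'\otimes\bE .
\end{equation}
This defines a graded linear map $x\colon\h\to\bE$, independent of the basis.

\begin{proposition}\label{prop:tau}
Let $\eta,\eta'\in\h$, and let $U$ be an integral representation of ${}^LG$. Write $\eta_U$ for the image of $\eta$ in $H^*(W_E,\End\,U_\varphi)$. Then
\begin{enumerate}
\item $\tau_U(x(\eta))=x(\eta)\otimes1+1\otimes\eta_U$;
\item $[x(\eta),x(\eta')]=x([\eta,\eta'])$.
\end{enumerate}
\end{proposition}

\begin{proof}
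(1) Transport Theorem \ref{thm:comm} along the isomorphism $T_{V\boxtimes U}(\cF)\cong\cF\boxtimes V_\varphi\boxtimes U_\varphi$. The term $T_U(c_\cF)$ becomes $(1\otimes\tau_U)(c_\cF)$, and the term $c_{T_U(\cF)}$ becomes $c_\cF\otimes1$. On $\Delta$ the isomorphism is the one for $V\otimes U$, which commutes with $\Omega$. So $[\Omega]$ becomes the class with the same name on the local systems. Applying $r$ on the first leg gives
\[
\sum_jb_j'\otimes\big(\tau_U(x(b_j))-x(b_j)\otimes1\big)=\sum_jb'_j\otimes1\otimes(b_j)_U .
\]
Now compare coefficients.

(2) As $c$ is a natural transformation, $c_\cF$ commutes with $\tau_V(f)$ for all $f\in\bE$. Take $f=x(\eta)$, use (1), and apply the $\g$-equivariant map $r$. We get
\[
[\eta\otimes1+1\otimes x(\eta),\ \xi_\cF]=0\quad\text{in }\h'\otimes\bE.
\]
On the other hand $\Omega$ is $\g$-invariant, and the Gysin map is linear over the cohomology of $X^2$. Hence
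\[
[\eta\otimes1+1\otimes\eta,\ [\Omega]]=0\quad\text{in }\h'\otimes\h.
\]
Apply $1\otimes x$ to the second equation and subtract it from the first. The coefficient of $b_j'$ gives $[x(\eta),x(b_j)]=x([\eta,b_j])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
It remains to show that the ordered monomials $\prod_jx(b_j)^{e_j}$ are linearly independent. Here $e_j\leq1$ if $b_j$ has odd degree, and $e_j<\ell$ if $L=\Flbar$.

Put $V^+=V\oplus1$. Define $r^+\colon\End(V_L^+)\to\g_L$ by $r^+(a)=r(a_V-a_1\mathrm{id}_V)$, where $a_V$ and $a_1$ are the diagonal blocks of $a$. This is an equivariant retraction with $r^+(\mathrm{id})=0$. Consider
\[
\partial_n=(1\otimes(r^+)^{\otimes n})\circ\tau_{(V^+)^{\boxtimes n}}\colon\ \bE\to\bE\otimes\h^{\otimes n}.
\]
By Proposition \ref{prop:tau}(1), the ring homomorphism $\tau_{(V^+)^{\boxtimes n}}$ sends $x(\eta_1)\cdots x(\eta_s)$ to
\[
\prod_{i=1}^s\big(x(\eta_i)+\eta_i^{(1)}+\dots+\eta_i^{(n)}\big),
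\]
where the superscript indicates the leg. Expand this product. A term is killed by $(r^+)^{\otimes n}$ unless it involves every leg. So $\partial_n$ kills the product if $s<n$. If $s=n$, it sends the product to
\[
1\otimes\sum_{\sigma\in S_n}\pm\,\eta_{\sigma(1)}\otimes\dots\otimes\eta_{\sigma(n)},
\]
with Koszul signs.

For an ordered monomial of length $n$, this tensor is $\prod_je_j!$ times a signed orbit sum of basis tensors. The factorials are invertible, and different monomials give different orbits. Moreover $1\neq0$ in $\bE$. Given a non-trivial linear relation, let $n$ be the largest length that occurs in it. Applying $\partial_n$ gives a contradiction.
\end{proof}

\begin{corollary}
Let $L=\Qlbar$.
\begin{enumerate}
\item If $\End(\cF)$ is finite-dimensional, then the centralizer of $\varphi$ is finite.
\item If $\Ext^{2n}(\cF,\cF)=0$ for one $n\geq1$, then $H^2(W_E,\g_\varphi)=0$.
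\item For $\eta\in H^1(W_E,\g_\varphi)$, we have $x(\eta)^2=0$ if and only if $[\eta,\eta]=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-zero element of $\h$ of even degree generates a polynomial subalgebra of $\bE$. This gives (1) and (2). For (3), use $2x(\eta)^2=x([\eta,\eta])$.
\end{proof}

\section{Application to deformations of Hecke eigensheaves}\label{sec:def}

In this section $L=\Qlbar$, and $\cF$ and $\varphi$ are as in Theorem \ref{thm:def}. Proposition \ref{prop:tau}(1) says that the extension $x(\eta)$ has the expected image under each Hecke operator. To make it an eigensheaf we must also deform the isomorphisms, and for this we rigidify at one point of $X$.

\subsection{Rigidification at a point}
Let $R$ be a local Artinian $L$-algebra with residue field $L$. Call $\cF'\in D_\lis(\Bun_G,R)$ a \emph{deformation} if $\cF'\otimes_RL\cong\cF$. The complex $R\Hom_R(\cF',\cF')$ is then a successive extension of copies of $R\Hom(\cF,\cF)$. So it has no cohomology in negative degrees.

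Let $y$ be the tautological point of $X_C=X\times\Spd\,C$. The Hecke operators with leg at $y$ give an action of $\Rep(\hat G)$ on $D_\lis(\Bun_G,R)$. Let $\mathcal R=\cO(\hat G)$ be the regular representation, an algebra in $\mathrm{Ind}\,\Rep(\hat G)$.

Let $Z=\Spec A$ be the connected component of the scheme of $L$-parameters containing $\varphi$. It cuts out a direct factor of $D_\lis(\Bun_G,R)$, which contains all deformations. Let $\cC_R$ be the stable $\infty$-category of $\mathcal R$-modules in this factor.

An object $\cF'\in\cC_R$ comes with isomorphisms $T_U(\cF')|_y\cong U\otimes\cF'$. Under the spectral action, $\mathcal R$ is the direct image of the structure sheaf along $Z\to Z/\hat G$. Hence $A$ acts on $\cF'$, and $W_E$ acts on $T_U(\cF')|_y=U\otimes\cF'$ through the universal parameter.

\begin{lemma}\label{lem:frame}
Let $\cF'$ be a deformation, and let $\psi\colon A\to R$ be a parameter lifting $\varphi$. An eigensheaf structure on $\cF'$ with eigenvalue $\psi$ is the same as an $\mathcal R$-module structure for which $A\to\End(\cF')$ is given by $\psi$.
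\end{lemma}

\begin{proof}
An eigensheaf structure identifies $T_{\mathcal R}(\cF')|_y$ with $\mathcal R\otimes\cF'$. Evaluation at $1\in\hat G$ then makes $\cF'$ an $\mathcal R$-module in the homotopy category. The spaces of maps $\mathcal R^{\otimes n}\otimes\cF'\to\cF'$ are discrete, so this is a module structure in the $\infty$-categorical sense. The group $W_E$ acts on $U\otimes\cF'$ through $\psi$, and $A$ is generated by matrix coefficients. So $A$ acts through $\psi$.

Conversely, by the same discreteness, the action of $A$ is determined by the ring map $A\to\End(\cF')$. If this map is $\psi$, the spectral action gives $W_E^I$-equivariant isomorphisms
\[
T_U(\cF')=(U\otimes A)\otimes_A\cF'=U_\psi\otimes_R\cF'.
\]
They are $\mathcal R$-linear and have all the required compatibilities. The two constructions are inverse to each other.
\end{proof}

We will use two standard facts about deformations in $\cC_R$.
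\begin{enumerate}
\item[(a)] Lifts of $\cF'$ to a split square-zero extension $R\oplus M$ are classified by $\Ext^1_{\cC_R}(\cF',\cF'\otimes_RM)$.
\item[(b)] Deformations over $R_1$ and $R_2$ which agree over $R_{12}$ glue to a deformation over $R_1\times_{R_{12}}R_2$, provided that $R_2\to R_{12}$ is surjective.
\end{enumerate}
Both follow from Milnor patching for bounded above complexes \cite[Theorem 16.2.0.2]{SAG}, applied in (a) to $R\oplus M=R\times_{R\oplus M[1]}R$. One forms the fibre product of the objects, and checks its base changes on the invariants of the stalks under open pro-$p$ subgroups. These functors are jointly conservative and commute with colimits. This is where we use that the stalks of $\cF$ are bounded above.

\subsection{First-order deformations}

\begin{lemma}\label{lem:disc}
There is a quasi-compact open $X^\circ\subseteq X_C\setminus\{y\}$ with the following property. For every successive extension $M$ of copies of $\g_\varphi$, the homology of $X^\circ$ with coefficients in $M\otimes\chi^{-1}[-2]$, which we denote by $R\Gamma_c(X^\circ,M)$, is the fibre of $R\Gamma(W_E,M)\to M$. In particular $H^1_c(X^\circ,M)=Z^1(W_E,M)$.
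\end{lemma}

\begin{proof}
Near $y$, the space $X_C$ is the quotient of a perfectoid punctured disc by an isometric action of $\cO_E^\times$. So $y$ has a basis of closed constructible neighbourhoods which are quotients of discs by pro-$p$ groups. These neighbourhoods are $\mathbb{F}_\ell$-acyclic.

Consider first a local system of $\ell$-adic lattices. Take $X^\circ$ to be the complement of such a neighbourhood on which its reduction is constant. The claim holds modulo $\ell^m$ by excision and d\'evissage. It holds in the limit, because the homology of the spatial diamond $X^\circ$ is pseudocoherent, hence $\ell$-adically complete.

Every irreducible constituent of $\g_\varphi$ is an unramified twist of a representation with a lattice. By Mayer--Vietoris the claim only depends on the restriction of $M$ to a small disc around $y$, where such a twist is trivial. Finally, the claim is stable under extensions.
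\end{proof}

\begin{proposition}\label{prop:first}
Let $\cF'\in\cC_R$ be a deformation with eigenvalue $\psi$, and let $\eta\in Z^1(W_E,\g_\psi)$. There is a class
\[
x_{\cF'}(\eta)\in\Ext^1_{\cC_R}(\cF',\cF')
\]
such that the corresponding lift of $\cF'$ to $R[\epsilon]$ is an eigensheaf with eigenvalue $(1+\epsilon\eta)\psi$. The formation of this class commutes with isomorphisms and with base change in $R$.
\end{proposition}

\begin{proof}
When one leg lies in $X^\circ$ and the others are at $y$, the Hecke stack is a product. So kernels with a leg in $X^\circ$ act linearly over $\Rep(\hat G)$, functorially in the kernel. Thus $c$ is $\mathcal R$-linear over $X^\circ$, and so is
\[
\xi_{\cF'}\colon\cF'\boxtimes R\to\cF'\boxtimes(\g_\psi\otimes\chi)[2].
\]
Identify $\g$ with its dual by $\Omega$. By adjunction we get a map
\[
\cF'\otimes_RR\Gamma_c(X^\circ,\g_\psi)\to\cF'
\]
in $\cC_R$. Evaluating it on $\eta\in H^1_c(X^\circ,\g_\psi)$ defines $x=x_{\cF'}(\eta)$. The functoriality is clear.

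Let $\cF''$ be the corresponding lift, and let $U$ be a faithful integral representation. Both $T_U(\cF'')$ and $\cF''\boxtimes U_\psi$ are extensions of $\cF'\boxtimes U_\psi$ by itself. Their classes are $T_U(x)$ and $x\boxtimes1$. The $\mathcal R$-module structure identifies the two extensions at $y$.

Hence $T_U(x)-x\boxtimes1$ is a class on $X_C$ with a null-homotopy at $y$. The monodromy of this relative class is a cocycle $\theta$ with values in $\End(U_\psi)\otimes_R\End(\cF')$. The group $W_E$ acts on $U\otimes\cF''$ by $(1+\epsilon\theta)\psi$.

The null-homotopy at $y$ expresses that $x$ commutes with the Hecke operator at $y$. By construction, it is obtained from the canonical null-homotopy of $T_U(c)-c_{T_U}$ on $X^\circ\times\{y\}$, which is disjoint from $\Delta$. So we can compute the relative class by Theorem \ref{thm:comm}. It is obtained from $[\Omega]$ on $X^\circ\times X_C$, with its canonical null-homotopy on $X^\circ\times\{y\}$, by pairing with $\eta$ and integrating over the first leg.

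By Section \ref{sec:diag}, this operation is the natural map from $H^1_c(X^\circ,\g_\psi)$ to the cohomology of $X_C$ relative to $y$. Therefore $\theta=\eta_U$, once the universal sign in the identification of extensions with lifts is chosen suitably. As $U$ is faithful, $A$ acts on $\cF''$ through $(1+\epsilon\eta)\psi$. We conclude by Lemma \ref{lem:frame}.
\end{proof}

\subsection{Deformations of all orders}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Put $R_n=L[t]/t^{n+1}$ and $R_{-1}=0$. Let $\eta_n\in Z^1(W_E,\g_{\varphi_n})$ be the logarithmic derivative of $\varphi_{n+1}$, so that
\[
\varphi_{n+1}(t+\epsilon)=(1+\epsilon\eta_n)\varphi_n\quad\text{over }R_n[\epsilon].
\]
Let $\cF_n\in\cC_{R_n}$ be a deformation. Its base change along
\[
R_n\to R_n\oplus R_{n-1}\epsilon,\qquad t\mapsto t+\epsilon,
\]
is classified by an element $\mathrm{KS}(\cF_n)\in\Ext^1(\cF_{n-1},\cF_{n-1})$. We construct inductively eigensheaves $\cF_n$ with eigenvalue $\varphi_n$ such that
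\[
\mathrm{KS}(\cF_n)=x_{\cF_{n-1}}(\eta_{n-1}).
\]
For $n=0$ the condition is empty.

Given $\cF_n$, let $\cF'$ be its lift to $R_n[\epsilon]$ with class $x_{\cF_n}(\eta_n)$. By the induction hypothesis and base change, $\cF'$ and $\cF_n(t+\epsilon)$ agree over $R_n\oplus R_{n-1}\epsilon$.

The map $R_{n+1}\to R_n[\epsilon]$, $t\mapsto t+\epsilon$, sends $t^{n+1}$ to $(n+1)t^n\epsilon$. As $n+1$ is invertible,
\[
R_{n+1}=R_n\times_{R_n\oplus R_{n-1}\epsilon}R_n[\epsilon].
\]
So $\cF_n$ and $\cF'$ glue to a deformation $\cF_{n+1}\in\cC_{R_{n+1}}$. By construction $\mathrm{KS}(\cF_{n+1})=x_{\cF_n}(\eta_n)$.

There are no negative Ext groups, so $\End(\cF_{n+1})$ embeds into $\End(\cF_n)\times\End(\cF')$. For $a\in A$, the element $a-\varphi_{n+1}(a)$ vanishes in the first factor by induction, and in the second by Proposition \ref{prop:first}. By Lemma \ref{lem:frame}, $\cF_{n+1}$ is an eigensheaf with eigenvalue $\varphi_{n+1}$.
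\end{proof}

\section{Application to modular representations}\label{sec:mod}

In this section $L=\Flbar$, with $\ell\geq2h-1$ and $\ell\nmid2|Q|$. Then $\ell>h$. So $L$ is admissible, $\ell$ is prime to the order of the Weyl group, and the spectral action exists \cite[Theorem X.0.1]{FS}.

\subsection{Characteristic classes}\label{sec:char}
Restriction to $T$ identifies $H^*(BG_C,L)$ with the ring of Weyl-invariant polynomials on $X_*(T)\otimes L$. For $P\in\cO(\g)^{\hat G}$, let $\zeta_P$ be the class corresponding to $P\circ\kappa$. By Chevalley's theorem, $H^*(BG_C,L)$ is generated by classes $\zeta_{P_1},\dots,\zeta_{P_s}$ with $0<\deg P_i\leq h$.

We pull these classes back to $\Bun_G\times\Spd\,C$ by restricting the universal bundle to the point $y$. They then act on every sheaf on $\Bun_G$. On the stratum of trivial bundles they are the characteristic classes of $G(E)\to G(C)$.

Iterating \eqref{eq:xi} gives a map on $\Bun_G\times X^d$,
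\[
\xi^{(d)}_\cF\colon\cF\boxtimes L\to T_{\g^{\boxtimes d}}(\cF)\otimes\chi^{\boxtimes d}[2d].
\]
For $P$ homogeneous of degree $d<\ell$, let $\tilde P\colon\g^{\otimes d}\to L$ be its polarization.

\begin{lemma}\label{lem:char}
At the point $(y,\dots,y)$, the composite $\tilde P\circ\xi_\cF^{(d)}\colon\cF\to\cF[2d]$ is a non-zero scalar multiple of $\zeta_P$.
\end{lemma}

\begin{proof}
The composite is induced by an endomorphism of degree $2d$ of the unit sheaf on $\Hck_C$. This is a class in $H^{2d}(BG_C,L)$. We compute its restriction to $BT_C$ with the $T$-equivariant version of the weight functors $\CT_\nu$.

The class is a composite of morphisms of Satake sheaves and of the cup products with $c$ on the $d$ copies of $V$ in $(V\otimes V^\vee)^{\otimes d}$. On morphisms of Satake sheaves the weight functors are the fibre functor of $\Rep(\hat G)$.

To compute one of the cup products, let the $2d$ legs move in an \'etale neighbourhood $Y$ of the small diagonal. After applying the weight functors, it is a class in
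\[
H^2(Y,N\otimes\chi)\oplus\big(X^*(T)\otimes H^0(Y,N)\big),\qquad N=\End\big((V\otimes V^\vee)^{\otimes d}\big).
\]
The first component vanishes at a geometric point. The second can be computed where the legs are distinct. By Lemma \ref{lem:det}, it acts on the weight space $V_\lambda$ of the relevant copy of $V$ by $\kappa(\lambda)$, up to a fixed unit.

As a function of $a\in X_*(T)\otimes L$, this is the action of $\kappa(a)\in\hat{\mathfrak t}$ on $V$. The retraction $r$ sends it to $\kappa(a)$. Up to a unit, the class is therefore $\tilde P(\kappa(a),\dots,\kappa(a))=P(\kappa(a))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}(1)]
At the point $y$, only the terms of \eqref{eq:x} with $b_j'\in H^0(W_E,\g_\varphi\otimes\chi)=\Sing_\varphi$ survive. The corresponding $x(b_j)$ have degree two. They commute by Proposition \ref{prop:tau}(2).

By Lemma \ref{lem:char}, the class $\zeta_P$ acts as a non-zero multiple of $P(\sum_jb'_j\,x(b_j))$. This is the polynomial $P|_{\Sing_\varphi}$ evaluated at the $x(b_j)$. It has degree less than $\ell$. By Theorem \ref{thm:ext}, it is zero if and only if $P|_{\Sing_\varphi}=0$.
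\end{proof}

\subsection{Irreducible representations}

\begin{lemma}\label{lem:hall}
Let $\varphi$ be semisimple. Let $\Gamma$ be a finite quotient of $W_E$ through which $\varphi$ and $\chi$ factor, and let $\Gamma'$ be a Hall $\ell'$-subgroup of the solvable group $\Gamma$. Then $(\g_\varphi\otimes\chi)^{\Gamma'}=\Sing_\varphi$.
\end{lemma}

\begin{proof}
The group $\varphi(W_E)\cap\hat G$ is completely reducible, being normal in $\varphi(W_E)$ \cite{BMR}. It acts semisimply on $\g$, because $\ell>2h-2$ \cite{Ser}. As $\ell\nmid|Q|$, the representation $\g_\varphi$ is semisimple.

It now suffices to show that an irreducible $L[\Gamma]$-module $M$ with $M^{\Gamma'}\neq0$ is trivial. The prime-to-$\ell$ part of inertia is normal and contained in $\Gamma'$, so it acts trivially. Inertia then acts through a normal $\ell$-group, hence trivially. So $M$ is a character of a cyclic group, of order prime to $\ell$. It is trivial on a subgroup of $\ell$-power index, and therefore trivial.
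\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}(2)]
Let $\cF$ be the extension by zero of $\pi$ from the stratum of trivial bundles, and put $\varphi=\varphi_\pi$. Let $\Spec A$ be the connected component of the scheme of parameters containing $\varphi$. The maximal ideal $\mathfrak m\subset A^{\hat G}$ of $\varphi$ acts by zero on $\cF$.

By the spectral action, each covariant
\[
s\in M:=\big((\g^\vee)^{\otimes d}\otimes A\big)^{\hat G}
\]
gives a map $T_{\g^{\otimes d}}(\cF)|_y\to\cF$. This map is zero if $s\in\mathfrak mM$.

Let $e=\sum e_w[w]\in L[W_E]$ with $\sum e_w=1$. Define $s_e\in M$ by
\[
s_e(\psi)=\tilde P\circ\Big(\sum_we_w\,\chi(w)\,\mathrm{Ad}\,\psi(w)\Big)^{\otimes d}.
\]
The map $\xi^{(d)}_\cF$ is defined over $X^d$, so its fibre is $W_E^d$-invariant. Hence
\[
\tilde P\circ\xi_\cF^{(d)}=s_e\circ\xi_\cF^{(d)}.
\]
By Lemma \ref{lem:char}, it suffices to find $e$ with $s_e\in\mathfrak mM$.

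Put $M_N=((\g^\vee)^{\otimes d}\otimes\mathfrak m^NA)^{\hat G}$. Choose generators of $\mathfrak m$, and view the Rees algebra of $\mathfrak mA$ as a quotient of $A[t_1,\dots,t_n]$. Modules of covariants are finitely generated, so $\bigoplus_NM_N$ is a finitely generated $A^{\hat G}[t_1,\dots,t_n]$-module. Thus $M_N\subseteq\mathfrak mM$ for some $N$.

The universal parameter over $A_N=A/\mathfrak m^NA$ has finite image. For inertia this is continuity. A Frobenius element, viewed in a faithful representation of ${}^LG$, has a characteristic polynomial with coefficients in the image of $A^{\hat G}/\mathfrak m^N$. It is therefore a unit in a finite-dimensional $\Flbar$-algebra, and has finite order.

Let $\Gamma$ be a finite quotient through which this parameter and $\chi$ factor, and let $\Gamma'$ be a Hall $\ell'$-subgroup. Take $e$ to be a lift of $|\Gamma'|^{-1}\sum_{g\in\Gamma'}[g]$. Then the restriction of $s_e$ to $\Spec A_N$ is pulled back from a covariant $s'$ on the scheme of cocycles $Z^1(\Gamma',\hat G)$.

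As $\ell\nmid|\Gamma'|$, this scheme is smooth and all its $\hat G$-orbits are open. The scheme $\Spec A_N$ is connected, so it maps into the orbit of $\varphi|_{\Gamma'}$. At that point, $e$ is a projector onto $\Sing_\varphi$ by Lemma \ref{lem:hall}. The form $\tilde P$ vanishes on $\Sing_\varphi$, because $P$ does and $d<\ell$. So $s'$ vanishes on the whole orbit. Hence $s_e\in M_N\subseteq\mathfrak mM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}(3)]
The generators $P_i$ vanish on nilpotent elements. By part (2), every $\zeta_{P_i}$ acts by zero on $\pi$.

Let $K\subseteq G(E)$ be a compact open subgroup, and let $S$ be a Sylow pro-$\ell$ subgroup of $K$. It is finite. By the theorem of Venkov and Quillen \cite{Qui}, $H^*(S,L)$ is finite over the Chern classes of a faithful representation of $G$. So it is finite over $L[\zeta_{P_1},\dots,\zeta_{P_s}]$.

Let $\mathrm{Kos}\in D^b(L[S])$ be the tensor product of the cones of the $\zeta_{P_i}$. Its group cohomology is finitely generated over $L[\zeta_{P_1},\dots,\zeta_{P_s}]$, and is killed by a power of each variable. So it is finite-dimensional. As $S$ is an $\ell$-group, $\mathrm{Kos}$ is a perfect complex.

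Since the $\zeta_{P_i}$ act by zero, a shift of $\pi|_S$ is a direct summand of $\pi\otimes\mathrm{Kos}$. Hence $\pi|_S$ has finite projective dimension. It is then projective, because $L[S]$ is self-injective.

The smooth representation $\pi|_K$ is a direct sum of representations of quotients of $K$ by open normal pro-$p$ subgroups. Each summand is projective over a Sylow $\ell$-subgroup, hence projective. So $\pi|_K$ is projective.

Finally, tensor $\pi$ with the cellular chain complex of the extended building of $G(E)$. The terms are sums of representations compactly induced from sign twists of restrictions of $\pi$ to compact open subgroups. This is a finite projective resolution of $\pi$.
\end{proof}

\begin{example}
Let $G=\GL_n$. Then $\Sing_\varphi=\Hom_{W_E}(\varphi,\varphi\otimes\chi)$. For $\varphi$ semisimple, this space consists of nilpotent elements exactly when $\varphi$ does not contain a full orbit of an irreducible representation under twisting by $\chi$.

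For $n=2$ and $q\equiv-1$ modulo $\ell$, the condition fails for the twists of $1\oplus\chi$. These include the parameter of the trivial representation, which is indeed not projective over $\GL_2(\cO_E)$. They are also the parameters of the cuspidal, non-supercuspidal representations discussed in \cite{AL}.
\end{example}

\end{document}
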